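\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\QQ}{\mathbb{Q}}

\title{\textbf{M\"obius Deformable Hypersurfaces: Arbitrary Multiplicities,
Low Dimensions and the Closed Case}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the pairs of umbilic-free hypersurfaces of $R^{n+1}$ with the
same M\"obius metric for every $n\ge4$, with no assumption on the
multiplicities of the principal curvatures. The range $n\ge4$ is optimal.
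For $n=3$ we classify the pairs with a common principal direction, among
which one more class appears, and we construct a two-parameter deformation
outside all these classes. A closed hypersurface of dimension $n\ge4$ is
M\"obius rigid unless it contains a rotational piece. On the other hand, for
every $n\ge3$ there are arbitrarily many non-congruent immersions of $S^n$
with the same M\"obius metric.
\end{abstract}

\section{Introduction}

Given a complete system of invariants of a submanifold, one may ask how much
of it can be discarded. The classical example is Bonnet's problem on
isometric surfaces with equal mean curvature. Lawson and Tribuzy \cite{LT}
proved that two such spheres are congruent, and non-congruent tori were found
only recently by Bobenko, Hoffmann and Sageman-Furnas \cite{BHS}. In
conformal geometry, Cartan \cite{C} described the hypersurfaces of dimension
$n\ge5$ which are not determined by their conformal structure.

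By a theorem of Wang \cite{W}, the M\"obius metric $g$ and the M\"obius
second fundamental form $\pm B$ are a complete system of M\"obius invariants
of an umbilic-free hypersurface $f:M^n\to R^{n+1}$, $n\ge3$. Li, Ma and Wang
\cite{LMW} asked when $g$ alone suffices. For $n\ge4$ and principal
curvatures of constant multiplicities, their main theorem lists as exceptions
the hypersurfaces of constant M\"obius curvature and the cylinders, cones and
rotational hypersurfaces over Bonnet surfaces. Jimenez and Tojeiro \cite{JT}
discovered that a class is missing, namely the hypersurfaces whose mean
curvature spheres form a minimal surface in de Sitter space. They completed
the list for $n\ge5$, again assuming constant multiplicity; see also
\cite{JT2}. Here we treat arbitrary multiplicities, the dimensions $4$ and
$3$, and closed hypersurfaces.

Throughout, $M^n$ is connected, $n\ge3$, all maps are smooth, and
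``congruent'' means M\"obius congruent.

\begin{Definition}
Two umbilic-free immersions $f,\bar f:M^n\to R^{n+1}$ with the same M\"obius
metric form a \emph{M\"obius pair}. Its \emph{deformation set} is the open
set $U=\{p: B_p\ne\pm\bar B_p\}$. We call $f$ \emph{M\"obius rigid} if it is
congruent to every such $\bar f$, that is, if $U$ is always empty.
\end{Definition}

Let $\QQ^m_c$ be the space form of curvature $c$. The following three local
types of pairs are described in Section~3.
\begin{itemize}
\item \emph{Bonnet type}: the cylinders, cones or rotational hypersurfaces
over isometric surfaces $u,\bar u:L^2\to\QQ^3_c$ with $|H|=|\bar H|$.
\item \emph{Associated type}: the envelopes of two members of the associated
family of a space-like minimal surface in the de Sitter space $S^{n+2}_1$.
\item \emph{Mixed type} ($n=3$): the cylinders, cones or rotational
hypersurfaces over isometric surfaces $u:L^2\to\QQ^3_c$ and
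$\bar u:L^2\to\QQ^3_{\bar c}$ with $c\ne\bar c$ and
$4H^2+3c=4\bar H^2+3\bar c$.
\end{itemize}

\begin{Theorem}\label{main1}
Let $f,\bar f:M^n\to R^{n+1}$ $(n\ge4)$ be any M\"obius pair and $U_0$ a
connected component of its deformation set. Then either the pair is of Bonnet
type near every point of $U_0$, or it is of associated type near every point
of $U_0$.
\end{Theorem}

\begin{Remark}
Compared with \cite{JT}, the dimension $4$ is included, the multiplicities
may vary, and no point of $U$ is discarded. In particular the two types
cannot be glued to each other within $U$. The pairs of constant M\"obius
curvature are of Bonnet type, so they need no separate entry.
\end{Remark}

When $n\ge4$, the proof shows that $f$ and $\bar f$ always have a common
principal direction. When $n=3$ this is a condition, and it characterizes the
three types above.

\begin{Theorem}\label{main2}
A M\"obius pair $f,\bar f:M^3\to R^4$ has a common principal direction at
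every point if and only if, near each point of an open dense subset of $U$,
it is of Bonnet, associated or mixed type.
\end{Theorem}

\begin{Theorem}\label{main3}
A piece of the cylinder over the catenoid in $R^4$ is the member $f_{0,0}$ of
a smooth family $f_{t,\theta}$ of hypersurfaces with the same M\"obius metric
and the following properties. For $t,\theta>0$, no open piece of
$f_{t,\theta}$ belongs to a pair of Bonnet, associated or mixed type, and the
images of two different such members have no congruent open pieces.
\end{Theorem}

\begin{Remark}
Thus Theorem~\ref{main1} is false for $n=3$, even after the mixed type is
added. A generic hypersurface of $R^4$ is still rigid
(Proposition~\ref{generic}). We do not classify the three-dimensional pairs
without a common principal direction; that problem remains open.
\end{Remark}

Our last theorem concerns the global problem.

\begin{Theorem}\label{main4}
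$1)$ If $M^n$ is closed and $n\ge4$, then near each point of $U$ a M\"obius
pair is of Bonnet type with $c<0$. Hence a closed umbilic-free hypersurface
is M\"obius rigid unless it has an open piece congruent to a rotational
hypersurface over a surface.

$2)$ For all $n\ge3$ and $m\ge1$ there are $2^m$ umbilic-free immersions
$S^n\to R^{n+1}$ with the same M\"obius metric, no two of which are
congruent, even after a reparametrization.
\end{Theorem}

Section~2 contains the structure equations. Section~3 gives the examples and
proves Theorem~\ref{main3}. Sections~4 and~5 supply a reduction theorem and
an algebraic lemma. Theorems~\ref{main1}, \ref{main2} and~\ref{main4} are
proved in Sections~6, 7 and~8.

\section{M\"obius invariants in an arbitrary gauge}

We use the moving frame of \cite{W,LMW}, but leave the metric and the tangent
sphere free. Let $Y:M\to R^{n+3}_1$ be any lift of $f$ to the light cone. We
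call $g=\ip{dY}{dY}$ a \emph{gauge}; it can be any metric in the induced
conformal class. Let $\xi$ be the mean curvature sphere, $\mu$ a function,
and $\sigma=\xi+\mu Y$. Let $N$ be the null vector orthogonal to $\sigma$ and
$dY$ with $\ip NY=1$. Then
\begin{equation}\label{str}
\begin{split}
X(dY(Z))&=dY(\nabla_XZ)-\ip{EX}ZY-\ip XZN+\ip{DX}Z\sigma,\\
dN(X)&=dY(EX)+\phi(X)\sigma,\qquad d\sigma(X)=-\phi(X)Y-dY(DX),
\end{split}
\end{equation}
where $D,E$ are symmetric endomorphisms and $\phi$ is a $1$-form. For $\mu=0$
we write $(B,A,C)$ for $(D,E,\phi)$. Then $\tr B=0$, and in general
\[
D=B-\mu I,\qquad E=A+\mu B-\tfrac12\mu^2I,\qquad \phi=C-d\mu .
\]
Put $d^\nabla D(X,Z)=(\nabla_XD)Z-(\nabla_ZD)X$. The integrability conditions
of \eqref{str} are
\begin{align}
R(X,Z)&=DX\wedge DZ+EX\wedge Z+X\wedge EZ,\label{G}\\
d^\nabla D(X,Z)&=\phi(X)Z-\phi(Z)X,\label{CD}\\
d^\nabla E(X,Z)&=\phi(Z)DX-\phi(X)DZ,\label{CE}\\
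d\phi(X,Z)&=\ip{EX}{DZ}-\ip{EZ}{DX}.\label{Ri}
\end{align}
On a simply connected manifold every solution comes from a conformal
immersion, and $(g,\pm B)$ determines the immersion up to congruence
\cite{W}.

Replacing $g$ by $\rho^2g$ replaces $B$ by $\rho^{-1}B$, and the M\"obius
metric is $\frac n{n-1}|B|^2g$. So a M\"obius pair is a pair of conformal
immersions with $|B|=|\bar B|\ne0$ in a common gauge. Bars will denote the
invariants of $\bar f$, and we put
\[
P=B+\bar B,\qquad Q=B-\bar B .
\]
These tensors are orthogonal, and reversing the normal of $\bar f$
interchanges them. On $U$ the tensors $B,\bar B$ are linearly independent,
hence so are $D,\bar D$ for any $\mu,\bar\mu$. Contracting \eqref{G} gives
$Ric=-B^2+(\tr A)I+(n-2)A$. Therefore $\tr A=\tr\bar A$ and
\begin{equation}\label{AA}
(n-2)(A-\bar A)=B^2-\bar B^2=\tfrac12(PQ+QP).
\end{equation}

\section{Examples of M\"obius pairs}

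\begin{Example}\label{ex1}
A surface $u:L^2\to\QQ^3_c$ gives the hypersurface $u\times id$ of the
conformally flat space $\QQ^3_c\times\QQ^{n-2}_{-c}$. Seen in $R^{n+1}$, it
is the cylinder $(c=0)$, the cone $(c>0)$ or the rotational hypersurface
$(c<0)$ over $u$. As in \cite{LMW}, its M\"obius metric is the product metric
multiplied by
\[
4H^2-\tfrac{2n}{n-1}(K-c),
\]
where $H,K$ are the mean and Gauss curvatures of $u$. So pairs of Bonnet type
are M\"obius pairs. For $n=3$ the second factor is a line, whatever $c$ is,
so pairs of mixed type are M\"obius pairs too.

For instance, the metric $ds^2+dy^2$ is realized in $R^3$ with
$II=\kappa(s)ds^2$, and in $\QQ^3_{k^2}$ with
$II=\sqrt{\kappa^2-3k^2}\,ds^2+2k\,ds\,dy$, for any constant $k$ with
$0<3k^2<\kappa^2$. Hence in $R^4$ the cylinder over \emph{any} plane curve
with $\kappa\ne0$ is locally deformable.
\end{Example}

\begin{Example}[\cite{JT} for $n\ge5$]\label{ex2}
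Let $\xi:L^2\to S^{n+2}_1$ be a simply connected space-like minimal surface.
Its \emph{envelope} is the $n$-manifold of null normal lines $[Y]$ whose
shape operator $W_Y$ is not zero, mapped to the projective light cone by
$[Y]$. We have $W_Y^2=w^2I$ and
\[
\ip{dY}{dY}=w^2\ip{d\xi}{d\xi}+\ip{\nabla^\perp Y}{\nabla^\perp Y},\qquad
-\ip{d\xi}{dY}=\ip{W_Y\,\cdot}{\cdot}.
\]
So the envelope is a hypersurface with mean curvature sphere $\xi$, and $B$
has the eigenvalues $1/w,-1/w,0,\dots,0$. Let $J$ be the rotation by $\pi/2$.
The associated family of $\xi$ keeps the metric and the normal connection,
and replaces $W_Y$ by $e^{\theta J}W_Y$ with $\theta$ constant. Thus it keeps
$g$ and replaces $B$ by $e^{\theta J}B$, which gives a M\"obius pair.
\end{Example}

The next construction is a conformal analogue of Bour's deformation of
helicoidal surfaces.

\begin{Proposition}\label{bour}
Let $k,l,c,m$ be constants. Let $b=b(s)>0$ have isolated critical points, and
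let $W=W(b)$ satisfy
\begin{equation}\label{bW}
b'^2+W^2=m-cb^2-k^2b^4-l^2b^{-2}.
\end{equation}
Then $g=dx^2+b^2dy^2+ds^2$ has a conformal immersion into $S^4$ for which, in
the frame $e_1=\partial_x$, $e_2=b^{-1}\partial_y$, $e_3=\partial_s$,
\[
D=\begin{pmatrix}0&0&kb\\0&W/b&l/b^2\\kb&l/b^2&W_b\end{pmatrix}.
\]
\end{Proposition}

\begin{proof}
Put $F=\frac12(k^2b^2+c)$ and
\[
\phi=-kb'dx,\qquad
E=\begin{pmatrix}-F&kl/b&-kW\\kl/b&F&0\\-kW&0&F+k^2b^2\end{pmatrix}.
\]
All components of \eqref{G} hold identically except
\begin{equation}\label{b2}
-b''/b=WW_b/b-l^2b^{-4}+2k^2b^2+c,
\end{equation}
which follows by differentiating \eqref{bW}. Let $\gamma=b'/b$. A symmetric
tensor $T$ whose components depend only on $s$ satisfies
\begin{align*}
d^\nabla T(e_3,e_1)&=\textstyle\sum_jT_{1j}'e_j,\qquad
d^\nabla T(e_2,e_1)=\gamma(T_{13}e_2-T_{12}e_3),\\
d^\nabla T(e_3,e_2)&=(T_{12}'+\gamma T_{12})e_1
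+(T_{22}'+\gamma T_{22}-\gamma T_{33})e_2+(T_{23}'+2\gamma T_{23})e_3.
\end{align*}
For $T=D$ these vectors are $kb'e_3,\ kb'e_2,\ 0$, and for $T=E$ they are
$-kb'De_3,\ -kb'De_2,\ 0$. This is \eqref{CD} and \eqref{CE}. Finally,
\eqref{Ri} reads $0=0$ on $(e_2,e_1)$ and $(e_3,e_2)$, and on $(e_3,e_1)$ it
is \eqref{b2} multiplied by $kb$.
\end{proof}

\begin{Remark}
Changing the sign of $k$ or $l$ does not change $|B|$. This already gives
M\"obius pairs depending on an arbitrary function. They have congruent
images, like the helicoidal Bonnet pairs of Roussos \cite{R}.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{main3}]
Take $W=\Lambda^{3/2}/b$ with $\Lambda=\alpha b^2+\beta>0$ and $\alpha,\beta$
constant. The trace-free part $B$ of $D$ has the diagonal
$\sqrt\Lambda\,(-\alpha,\ \beta b^{-2},\ \alpha-\beta b^{-2})$. Hence
\begin{align*}
|B|^2&=2(\alpha^3+k^2)b^2+2(\beta^3+l^2)b^{-4},\\
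\det B&=\sqrt\Lambda\,\bigl[\alpha(\beta^3+l^2)b^{-4}
-\beta(\alpha^3+k^2)\bigr].
\end{align*}
For $|s|<1$ and small $t,\theta$, let
\[
b=\sqrt{1+s^2},\qquad \alpha=-t^2,\quad k=t^3,\qquad
\beta=(\cos\theta)^{2/3},\quad l=\sin\theta .
\]
Then $\alpha^3+k^2=0$ and $\beta^3+l^2=1$, and \eqref{bW} holds with
$m=1+3\alpha\beta^2$, $c=-3\alpha^2\beta$. We obtain immersions
$f_{t,\theta}$, all with the M\"obius metric $3b^{-4}g$, and $f_{0,0}$ is the
cylinder over the catenoid.

Let $t,\theta>0$. Since $\det B=\alpha\sqrt\Lambda\,b^{-4}\ne0$, no piece of
$f_{t,\theta}$ is as in Example~\ref{ex2}. The Cotton--York tensor of a
product metric $dx^2+g_L$ is a nonzero constant multiple of the symmetric
product $dx\cdot{*dK}$, and it is conformally invariant up to scale. So on a
hypersurface of Example~\ref{ex1}, one of its two linear factors is dual to a
principal direction. In our case $K=-b^{-4}$, and for $s\ne0$ the factors are
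$dx$ and $dy$. Neither $e_1$ nor $e_2$ is principal, because $kl\ne0$. This
excludes Example~\ref{ex1}.

The norm of the Cotton tensor of $3b^{-4}g$ is a constant times
$b^6|K'|=4|s|$. A congruence between open pieces of two members therefore
preserves $b$. It then preserves
$b^8(\det B)^2=\alpha^3b^2+\alpha^2\beta$, and this polynomial in $b$
determines $t$ and $\theta$.
\end{proof}

\section{A Reduction Theorem for pairs}

Let $\Delta$ be a smooth distribution of rank $n-2$ on which $B=\mu I$. We
use this $\mu$ in \eqref{str}, and regard $D$ as an endomorphism of
$\Delta^\perp$. For $T,T'\in\Delta$ and $Z\in\Delta^\perp$, put
$S_TZ=(\nabla_ZT)^\perp$. The two components of \eqref{CD} on $(T,Z)$ are
\begin{equation}\label{split}
\nabla_TD+DS_T=\phi(T)I\ \text{ on }\Delta^\perp,\qquad
\ip{DZ}{\nabla_TT'}=\phi(Z)\ip T{T'}.
\end{equation}
The following lemma is an easy variant of the reduction theorems of
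\cite{DFT,LMW}.

\begin{Lemma}\label{prod}
Suppose that in some gauge $\Delta$ is parallel and $\phi|_\Delta=0$. Then
$f$ is locally congruent to $u\times id$, where $u:L^2\to\QQ^3_c$ is an
isometric immersion of a leaf of $\Delta^\perp$ with shape operator $D$.
Moreover $\sigma$ lies locally in a $4$-dimensional subspace of $R^{n+3}_1$.
\end{Lemma}

\begin{proof}
Locally $g$ is a product metric. By \eqref{split} and \eqref{CD}, $\phi=0$
and $D$ is a Codazzi tensor on $L^2$. Since $R(Z,T)=0$, \eqref{G} gives
$E=\frac c2I$ on $\Delta^\perp$ and $E=-\frac c2I$ on $\Delta$ for some
function $c$, which is constant by \eqref{CE}. By \eqref{G} again, $L^2$ has
curvature $c+\det D$, and the other factor has curvature $-c$ if $n\ge4$. So
$u$ exists, and $u\times id$ has the same $g$ and $B$ as $f$. By \eqref{str},
the span of $\sigma$, $dY(\Delta^\perp)$ and $N+\frac c2Y$ is constant.
\end{proof}

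\begin{Theorem}[Reduction Theorem]\label{red}
Consider a M\"obius pair with $n\ge3$. On an open subset of $U$, suppose that
$B=\mu I$ and $\bar B=\bar\mu I$ on $\Delta$, where $\mu^2=\bar\mu^2$. Then:

$(1)$ $\phi|_\Delta=\bar\phi|_\Delta=0$, and $\Delta$ is integrable with
totally umbilical leaves.

$(2)$ $S_T=a(T)I+\tau(T)J$ for some linear forms $a,\tau$ on $\Delta$, and
$\mu\tau=0$.

$(3)$ If $\tau\equiv0$, the pair is locally of Bonnet type.

$(4)$ If $\mu\equiv0$, the pair is locally of associated type.
\end{Theorem}

\begin{proof}
It suffices to prove (1) and (2) on an open dense set. So we may reverse a
normal and assume $\mu=\bar\mu$. Then $D$ and $\bar D$ have the same trace
$-n\mu$ and the same norm, hence the same determinant. The Cayley--Hamilton
theorem gives $B^2-\bar B^2=(2-n)\mu Q$, so $E=\bar E$ by \eqref{AA}. Now
\eqref{CE} gives $\phi(T)D=\bar\phi(T)\bar D$, whence
$\phi(T)=\bar\phi(T)=0$.

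Subtract the equations \eqref{split} for $f$ and $\bar f$. The tensor
$Q=D-\bar D$ is trace-free and nonzero, so it is invertible on
$\Delta^\perp$. The second equation gives
$(\nabla_TT')^\perp=\ip T{T'}\eta$ for some vector field $\eta$, which proves
(1). The first shows that $QS_T$ is symmetric and trace-free, so $S_T$ is a
combination of $I$ and $J$. Since $DS_T$ is symmetric, $\tau\tr D=0$. This
proves (2).

(3) Both distributions are integrable and umbilical. So in a suitable gauge
$g=g_1(x)+e^{2\psi(x,y)}g_2(y)$, where $x\in L^2$ and the leaves of $\Delta$
are $x=const$. Then $S_T=0$, and $D,\bar D$ are independent of $y$ by
\eqref{split}. By \eqref{CD} on $\Delta^\perp$, so are
$\phi=\ip{D\eta}\cdot$ and $\bar\phi=\ip{\bar D\eta}\cdot$. Two independent
symmetric $2\times2$ matrices have no common kernel, so
$\eta=-\operatorname{grad}_x\psi$ is independent of $y$. Thus
$\psi=\psi_1(x)+\psi_2(y)$, and $g$ is conformal to a product. Apply
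Lemma~\ref{prod} to $f$ and $\bar f$. We get $c=\bar c$ from
$\det D=\det\bar D$, and $|H|=|\bar H|$ from $\mu^2=\bar\mu^2$.

(4) We begin with an observation that holds wherever $D$ is invertible. By
(1) and \eqref{str}, $\sigma$ descends to a space-like immersion of the local
leaf space $L^2$ into $S^{n+2}_1$, with metric $\ip{D\,\cdot}{D\,\cdot}$. As
$x$ runs through a leaf, $[Y(x)]$ runs through an open set of null normal
lines. Hence
\begin{equation}\label{obs}
\parbox{0.82\textwidth}{the vectors $Y(x)$ span the normal space of $\sigma$,
and the second fundamental form of $\sigma$ in the direction $Y(x)$ is
$D_x$.}
\end{equation}
If $\mu\equiv0$, then $D$ is invertible and $\tr D^{-1}=0$. So $\sigma=\xi$
is minimal and $f$ is its envelope. Moreover $\bar D=e^{\theta J}D$ for a
function $\theta$, and \eqref{split} gives $T\theta=0$. For an orthonormal
basis $e_1,e_2=Je_1$ of $\Delta^\perp$, \eqref{CD} reads
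$d^\nabla D(e_1,e_2)=JD\eta$, and likewise for $\bar D$. Comparing the
$\Delta^\perp$-components gives
$(e_1\theta)\bar De_2=(e_2\theta)\bar De_1$. So $\theta$ is constant, as in
Example~\ref{ex2}.
\end{proof}

\section{Algebraic structure of the second fundamental forms}

The next lemma is essentially contained in \cite[Sections 6 and 7]{LMW}. We
give a short proof in the form we need.

\begin{Lemma}\label{alg}
Let $n\ge4$ and $p\in U$. After possibly reversing the normal of $\bar f$,
there is an $(n-2)$-plane $\Delta\subset T_pM$ on which $B=\bar B=\mu I$.
\end{Lemma}

\begin{proof}
Put $G=(PQ+QP)/(n-2)$. By \eqref{G} and \eqref{AA},
\begin{equation}\label{PQ}
PX\wedge QZ+QX\wedge PZ+GX\wedge Z+X\wedge GZ=0 .
\end{equation}
It suffices to find an $(n-2)$-plane on which $P$ and $Q$ act as scalars,
since \eqref{PQ} then forces one of the two scalars to vanish. Let $\{e_i\}$
be an orthonormal basis with $Qe_i=q_ie_i$.

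{\bf Case I}, $PQ\ne QP$. For distinct $i,j,k$, \eqref{PQ} gives
$P_{ik}\bigl((n-2)q_j+q_i+q_k\bigr)=0$. So if $P_{ik}\ne0$, all $q_j$ with
$j\ne i,k$ are equal. We may assume $P_{12}\ne0$ and $q_1\ne q_2$. Then
$q_3=\dots=q_n=:q$, and we may assume $q_1\ne q$. If $q_2=q$, choose $e_2$ so
that $Pe_1$ lies in the span of $e_1,e_2$. Now
$P_{1\alpha}=P_{2\alpha}=P_{\alpha\beta}=0$ for distinct $\alpha,\beta\ge3$.
This holds for every orthonormal basis of $\{e_1,e_2\}^\perp$, so $P$ is
scalar on that subspace.

{\bf Case II}, $P=\diag(p_i)$. Then \eqref{PQ} says
\begin{equation}\label{pq}
p_iq_j+p_jq_i+\tfrac2{n-2}(p_iq_i+p_jq_j)=0\qquad(i\ne j).
\end{equation}
Let $n\ge5$, and consider the points $z_i=(p_i,q_i)$ in the plane with the
Lorentz form $pq$. By \eqref{pq}, $z_i-z_j\perp z_k-z_l$ for distinct
indices. Since $P,Q$ are independent and trace-free, we may assume that
$z_1,z_2,z_3$ are not collinear. Then $z_4=\dots=z_n$. After permuting
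$1,2,3$, the points $z_1,z_2,z_4$ are not collinear either. So $z_3=z_5$, and
we are done.

Let $n=4$. Then \eqref{pq} reads $(p_i+p_j)(q_i+q_j)=0$. The nonzero vectors
$(p_1+p_j)_{j=2,3,4}$ and $(q_1+q_j)_{j=2,3,4}$ thus have disjoint supports,
and one of them has a single nonzero entry. Up to order and the choice of
normal,
\[
P=\diag(p_1,p_1,-p_1,-p_1),\qquad Q=\diag(q_1,-q_1,q_3,-q_3).
\]
If $q_1q_3=0$ we are done. The conclusion of the lemma is a closed condition.
So if it fails somewhere, this normal form holds with $q_1q_3\ne0$ on a
nonempty open set, for one fixed normal. There choose the gauge with $P^2=I$.
Apply \eqref{CD} for $P$ to two vectors of one eigenbundle. The left side
lies in the other eigenbundle, so $C+\bar C=0$. Hence $\nabla P$ is totally
symmetric. Since $P^2=I$, it vanishes when two of its arguments lie in the
same eigenbundle. So $\nabla P=0$, and the mixed sectional curvatures vanish.
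But \eqref{G} gives $K_{13}+K_{24}-K_{14}-K_{23}=q_1q_3\ne0$, a
contradiction.
\end{proof}

\section{Hypersurfaces of dimension $n\ge4$: classification}

\begin{proof}[Proof of Theorem~\ref{main1}]
We first show that $\Delta$ is smooth on $U$. If only one choice of normal
works in Lemma~\ref{alg} at $p$, then the same choice works nearby, and
$\Delta=\ker Q$ is smooth. Suppose that both choices work at $p$. Then $P$
has rank $2$. This forces $\mu=0$, since otherwise $P$ has rank at least
$n-1$. So $B_p$ has the eigenvalues $\lambda,-\lambda,0,\dots,0$. Near $p$,
$\Delta$ is then the spectral subspace of the eigenvalues close to $0$, and
is again smooth. Therefore Theorem~\ref{red} applies on all of $U$.

Let $V=\{\tau\ne0\}\cap U_0$. If $V$ is empty, the pair is of Bonnet type. If
$V$ is dense in $U_0$, then $\mu\equiv0$ and the pair is of associated type.
Otherwise, since $U_0$ is connected, some $p\in U_0$ lies in the closure of
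$V$ and in the closure of the interior of $\{\tau=0\}$. We show that this is
impossible.

Since $\mu(p)=0$, $D$ is invertible on a foliated box around $p$, with
connected leaves and connected leaf space $L^2$. So \eqref{obs} applies. By
Theorem~\ref{red}(2), the conformal structure of $\Delta^\perp$ descends to
$L^2$. View $D_x$ as a bilinear form on the tangent plane of $L^2$. By
\eqref{split}, it varies along a leaf according to
\begin{equation}\label{lie}
\mathcal L_TD=a(T)D+\tau(T)DJ,\qquad T\mu=-a(T)\mu .
\end{equation}
On each leaf, therefore, either $\mu\equiv0$ and all $D_x$ are trace-free, or
$\tau\equiv0$ and all $D_x$ are proportional.

Evaluate $I-(\tr D)|D|^{-2}D$ along a transversal through $p$, and regard it
as a contravariant tensor $G^{ij}$ on $L^2$. After shrinking $L^2$ it is
positive definite. In both of the cases above, $G^{ij}(D_x)_{ij}=0$ on the
whole leaf. By \eqref{obs}, $\sigma$ satisfies the linear elliptic equation
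\[
G^{ij}\nabla_i\nabla_j\sigma+G^{ij}\ip{\sigma_i}{\sigma_j}\,\sigma=0,
\]
where $\nabla$ is the connection of the metric induced by $\sigma$.

The box contains an open set on which $\tau=0$. By the proof of
Theorem~\ref{red}(3) and Lemma~\ref{prod}, $\sigma$ maps some open subset of
$L^2$ into a $4$-dimensional subspace. Apply unique continuation \cite{A} to
$\ip\sigma w$ for each $w$ orthogonal to that subspace. It follows that all
of $\sigma(L^2)$ lies in the subspace. So the second fundamental form of
$\sigma$ takes values in a line at each point, and the $D_x$ are proportional
along every leaf. By \eqref{lie}, $\tau=0$ near $p$. This contradicts
$p\in\overline V$.
\end{proof}

\section{Hypersurfaces of dimension three}

\begin{proof}[Proof of Theorem~\ref{main2}]
Pairs of the three types have a common principal direction. This condition is
closed, and is trivial outside $U$, so one implication follows.

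For the converse it suffices to find, in each nonempty open subset of $U$, a
smaller one where the pair is of one of the three types. So we shrink the
domain freely. We may assume that there is a smooth unit field $T$ with
$BT=\mu T$ and $\bar BT=\bar\mu T$. Indeed, where $[B,\bar B]\ne0$ the common
direction is the kernel of this commutator, and where $[B,\bar B]\equiv0$
some combination of $B,\bar B$ has simple eigenvalues. If
$\mu^2\equiv\bar\mu^2$ on an open set, Theorem~\ref{red} applies and we are
done.

So let $\mu^2\ne\bar\mu^2$. We use the notation of Section~4, with $\Delta$
spanned by $T$, $S=S_T$ and $\omega=\ip T\cdot$. Since
$|B|^2=\frac23(\tr D)^2-2\det D$, we have
\[
\delta:=\det D-\det\bar D=\tfrac13\bigl((\tr D)^2-(\tr\bar D)^2\bigr)
=3(\mu^2-\bar\mu^2).
\]
Choose the gauge in which $\delta$ is constant. By \eqref{G},
$E-\bar E=\delta(\omega\otimes T-\frac12I)$. Subtracting the two equations
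\eqref{CE} gives
\begin{multline*}
\delta\bigl(d\omega(X,Z)T+\omega(Z)\nabla_XT-\omega(X)\nabla_ZT\bigr)\\
=\phi(Z)DX-\phi(X)DZ-\bar\phi(Z)\bar DX+\bar\phi(X)\bar DZ .
\end{multline*}
Hence
\begin{equation}\label{closed}
d\omega=0,\qquad \delta S=\phi(T)D-\bar\phi(T)\bar D .
\end{equation}
In particular $\nabla_TT=0$ and $S$ is symmetric. By \eqref{split}, $S$
commutes with $D$ and $\bar D$.

{\bf Case I}, $S=aI$ on an open set. By \eqref{split},
$T(\tr D)=-a\tr D+2\phi(T)$, and likewise for $\bar D$. Together with the
trace of \eqref{closed}, this gives $0=\frac32T\delta=-3a\delta+4a\delta$. So
$a=0$, and $\phi(T)=\bar\phi(T)=0$ by \eqref{closed}. Now Lemma~\ref{prod}
applies to $f$ and $\bar f$, with $\bar c-c=\delta\ne0$. The pair is of mixed
type.

{\bf Case II}, $S$ is nowhere scalar. Then $P=\diag(p_i)$ and $Q=\diag(q_i)$
in a smooth orthonormal frame $\{e_i\}$, and each $e_i$ can serve as $T$. We
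will show that one of them falls under Case~I. As before we may assume that
all $p_iq_i\ne0$. By \eqref{closed} the gauge-independent forms
$\sqrt{|p_iq_i|}\,\ip{e_i}\cdot$ are closed. So there are coordinates with
\[
g=\textstyle\sum_iH_i^2dx_i^2,\qquad H_i=|p_iq_i|^{-1/2}.
\]
Let $(i,j,k)$ run through the cyclic permutations of $(1,2,3)$. As $P,Q$ are
trace-free and orthogonal, $q_i=\kappa(p_j-p_k)$ for a function $\kappa\ne0$.
With a prime denoting $\partial/\partial x_3$, \eqref{CD} for $P$ gives
\[
(p_1-p_2)'+(p_1-p_3)(\log H_1)'-(p_2-p_3)(\log H_2)'=0,
\]
that is,
\[
2\Bigl(q_3'-q_3\frac{\kappa'}\kappa\Bigr)
+\Bigl(q_2\frac{q_1'}{q_1}+q_1\frac{q_2'}{q_2}\Bigr)
+\Bigl(q_2\frac{p_1'}{p_1}+q_1\frac{p_2'}{p_2}\Bigr)=0 .
\]
Since $\sum q_i=0$, the second bracket equals $q_3'-q_3(\log|q_1q_2|)'$.
Since $q_2=q_3-3\kappa p_1$ and $q_1=q_3+3\kappa p_2$, the third equals
$q_3(\log|p_1p_2|)'-3(q_3'-q_3\kappa'/\kappa)$. Adding up and permuting
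indices, we find that
\[
u_k=\frac{\kappa\,p_ip_j}{q_iq_j}\quad\text{is independent of }x_k .
\]
Put $z=p_1/p_2$ and $t_i=q_i/(\kappa p_i)$, so that
\[
t_1=\frac{2+z}z,\qquad t_2=-(1+2z),\qquad t_3=\frac{1-z}{1+z}.
\]
Then $G_k(z):=\log|t_i/t_j|=\log|u_i|-\log|u_j|$ is annihilated by
$\partial_i\partial_j$.

Suppose that the derivatives $z_1,z_2,z_3$ of $z$ are all nonzero at some
point. Let dots denote $d/dz$, and put $g_k=\ddot G_k/\dot G_k$. On an open
set we have $z_{ij}=-g_kz_iz_j$, and therefore
\[
z_{123}=\bigl(g_k(g_i+g_j)-\dot g_k\bigr)z_1z_2z_3 .
\]
So the rational function $g_k(g_i+g_j)-\dot g_k$ does not depend on $k$.
However,
\[
\dot G_1=\frac{2(2+2z-z^2)}{(1+2z)(1-z^2)},\qquad
\dot G_3=-\frac2{z(2+z)}-\frac2{1+2z},\qquad
\dot G_2=-\dot G_1-\dot G_3 .
\]
At $z=1+\sqrt3$ the function $g_1$ has a simple pole, while $g_2,g_3$ are
regular. Our rational function thus has a double pole there for $k=1$, and at
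most a simple pole for $k=2$. This is a contradiction.

Hence $z_1z_2z_3\equiv0$, and on an open set we have, say, $z_3\equiv0$. The
ratios $H_i/H_j$ are functions of $z$, so the surfaces $x_3=const$ are
umbilical. Thus $T=e_3$ falls under Case~I.
\end{proof}

In spite of all these examples, a standard count of jets shows that rigidity
is the rule.

\begin{Proposition}\label{generic}
For an open dense set of umbilic-free immersions $M^3\to R^4$, in the Whitney
topology, every connected open piece is M\"obius rigid.
\end{Proposition}

\begin{proof}
Near a point of $U$, a pair can be written as $f=(x,w)$ and
$\bar f=(\psi,\bar w)$, where $x\in R^3$, the maps $w,\bar w,\psi-x$ are
$O(|x|^2)$, and
\[
|d\psi|^2+d\bar w^2=\rho\,(|dx|^2+dw^2).
\]
The Hessians $h,\bar h$ of $w,\bar w$ at $0$ are independent modulo $I$. A
non-scalar quadratic form is scalar on at most two planes. So after a
rotation, $I,h,\bar h$ remain independent on the plane $x_3=0$.

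Let subscripts denote homogeneous Taylor components, and put
$X=\psi_{r+1}+\bar w_r\nabla\bar w_2-w_r\nabla w_2$. In degree $r\ge3$ the
equation prescribes
\[
\operatorname{sym}\nabla X+w_rh-\bar w_r\bar h-\tfrac12\rho_rI
\]
in terms of lower components. Its three entries along $x_3=0$ express
$w_r,\bar w_r,\rho_r$ through $\partial_1X,\partial_2X$. The other three then
give $\partial_3X$. So a solution is determined by $X|_{x_3=0}$, which has
$3(r+2)$ coefficients.

Hence the $r$-jets of the possible hypersurfaces $f$ lie in a closed
semialgebraic set of dimension $O(r^2)$, inside a space of dimension at least
$r^3/6$. For large $r$ its codimension exceeds $3$, and Thom's transversality
theorem finishes the proof.
\end{proof}

\section{Closed hypersurfaces: rigidity and deformations}

\begin{proof}[Proof of Theorem~\ref{main4}, part $1)$]
Take the M\"obius metric as the gauge. By \eqref{split},
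$\nabla_TD=-a(T)D-\tau(T)DJ$, and likewise for $\bar D$. As
$|B|^2=|D|^2-(\tr D)^2/n$ is constant, $a=0$. It follows that the globally
defined function $\chi=\ip B{\bar B}^2/|B|^4$ is constant along the leaves of
$\Delta$. Since $U=\{\chi<1\}$, each leaf stays in a compact subset of $U$,
so it is complete. It is totally umbilical in $S^{n+1}$ and has dimension
$n-2\ge2$. Therefore $f$ maps it diffeomorphically onto a round sphere. For
the Bonnet type, the leaf has constant curvature of the sign of $-c$, so
$c<0$.

It remains to exclude a component of associated type. On it
$\chi=\cos^2\theta$ is constant, so the component is closed and equals $M$.
By Reeb stability $M$ is a sphere bundle over a closed surface $L^2$. After
passing to a finite cover, $L^2$ is oriented and $\xi:L^2\to S^{n+2}_1$ is a
space-like minimal immersion. By \eqref{obs}, \emph{every} null normal vector
has a nonzero shape operator.

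In a complex coordinate put $e=\ip{\xi_z}{\xi_{\bar z}}$, and let
$\Omega=\Omega_1+i\Omega_2$ be the normal part of $\xi_{zz}$. The orthogonal
complement $\mathcal N$ of $\Omega_1,\Omega_2$ in the normal space has
dimension at least $2$ and contains no null vector. So $\mathcal N$ is
space-like, and the span of $\Omega_1,\Omega_2$ contains a time-like vector.
This rules out $\ip\Omega\Omega=0$. The Codazzi equation
$\nabla_{\bar z}\Omega=0$ shows that $\ip\Omega\Omega dz^4$ is holomorphic.
It has no zeros, so $L^2$ is a torus.

Choose $z$ with $\ip\Omega\Omega=-1$. Then $\Omega_1$ is time-like and
orthogonal to $\Omega_2$, so $h=\ip\Omega{\bar\Omega}$ satisfies $-1\le h<1$.
The Ricci equation reads
$\nabla_{\bar z}\nabla_z\Omega=-(\bar\Omega+h\Omega)/e$, and gives
\[
h_{z\bar z}=\ip{\nabla_z\Omega}{\overline{\nabla_z\Omega}}+(1-h^2)/e .
\]
At a maximum of $h$, the vector $\nabla_z\Omega$ is orthogonal to $\Omega$
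and $\bar\Omega$. So it lies in $\mathcal N\otimes\mathbb C$, and the first
term is nonnegative. Hence $h\equiv-1$. But then the torus has Gauss
curvature $1-h/e^2>0$, which is absurd.
\end{proof}

Part $2)$ rests on a pair of annuli in hyperbolic space. The ansatz
\eqref{ans} below is that of surfaces of Enneper type \cite{We}. Closing a
surface by means of a free function and a rational rotation angle is also the
strategy of \cite{BHS}.

\begin{Lemma}\label{ann}
There are immersions $u_\pm:[0,x_1]\times S^1\to H^3$ with the same metric
and opposite mean curvatures such that:

$(a)$ the forms $II_\pm$ vanish nowhere, they agree near the boundary, and
$II_+\ne\pm II_-$ somewhere;

$(b)$ $u_+$ extends to an immersion of the disc obtained by filling in the
circle $x=x_1$.
\end{Lemma}

\begin{proof}
{\bf Step 1: the surfaces.} Let $k>0$ be a constant and $\lambda(x)$ a
function. Put $\Pi(v)=\sum_{j=0}^4p_j(x)v^j$ with
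$p_4=1-\alpha^2-\gamma^2$ and $p_0=-(k^2+\beta^2+\delta^2)$, where
\begin{equation}\label{ode}
\begin{gathered}
\alpha'=-\tfrac12p_3-\lambda\gamma,\quad \beta'=\tfrac12p_1-\lambda\delta,
\quad\gamma'=\lambda\alpha,\quad\delta'=\lambda\beta,\\
p_3'=2\alpha p_2-4\beta p_4,\quad p_2'=3\alpha p_1-3\beta p_3,\quad
p_1'=4\alpha p_0-2\beta p_2 .
\end{gathered}
\end{equation}
Then also $p_4'=\alpha p_3$ and $p_0'=-\beta p_1$, so
$\Pi_x+(\alpha v^2+\beta)\Pi_v=4\alpha v\Pi$. Therefore the system
\begin{equation}\label{ans}
v_x=\alpha v^2+\beta,\qquad v_y^2=\Pi(v)
\end{equation}
is compatible: the first equation implies
$(v_y^2-\Pi)_x=4\alpha v(v_y^2-\Pi)$. Let $v>0$ be a solution with $v_y\ne0$
on a dense set, so that $v_{yy}=\frac12\Pi_v$. Define
\begin{gather*}
h_1=\gamma v-\delta/v+\lambda,\qquad h_2=\gamma v+\delta/v,\\
I=v^2(dx^2+dy^2),\qquad II_\pm=\pm v(h_1dx^2+h_2dy^2)+2k\,dx\,dy .
\end{gather*}
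For either sign, the Codazzi and Gauss equations in $H^3$ are
\begin{gather*}
(h_1)_y=h_2(\log v)_y,\qquad (h_2)_x=h_1(\log v)_x,\\
(\log v)_{xx}+(\log v)_{yy}+h_1h_2=v^2+k^2v^{-2}.
\end{gather*}
They follow from \eqref{ode} and \eqref{ans}, because
\begin{align*}
(\log v)_{xx}&=\alpha^2v^2+\alpha'v+\beta'v^{-1}-\beta^2v^{-2},\\
(\log v)_{yy}&=p_4v^2+\tfrac12p_3v-\tfrac12p_1v^{-1}-p_0v^{-2}.
\end{align*}
So we obtain two immersions $u_\pm$ of a strip. At $x=0$ we prescribe
$\alpha=3$, $\beta=\gamma=\delta=0$ and, with a real parameter $r$,
\[
\Pi=\bigl(\tfrac14-(v-1)^2\bigr)\bigl(8v^2+krv+\tfrac43k^2\bigr),\qquad
v=1+\tfrac12\cos\vartheta,
\]
where $d\vartheta/dy=(8v^2+krv+\frac43k^2)^{1/2}$. All data are then periodic
in $y$.

{\bf Step 2: closing in $y$.} The curve $x=0$ is an asymptotic line with
geodesic curvature $3$ and torsion $kv^{-2}$, up to signs. Identify the Lie
algebra of $\mathrm{Isom}^+(H^3)=SO(3,\mathbb C)$ with
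$(\mathbb C^3,\times)$, so that the standard basis vectors $\epsilon_j$
generate rotations and the $i\epsilon_j$ generate translations. Up to a
reflection, the Darboux frame $F$ of the curve satisfies
\[
F^{-1}\frac{dF}{d\vartheta}
=\frac{(i+kv^{-2})\epsilon_1+3\epsilon_3}
{(8+krv^{-1}+\frac43k^2v^{-2})^{1/2}} .
\]
The vectors $\zeta_3=(i\epsilon_1+3\epsilon_3)/\sqrt8$ and
$\zeta_1=(3\epsilon_1-i\epsilon_3)/\sqrt8$ are orthonormal for the complex
bilinear product. In terms of them the right side is
\[
\zeta_3+\tfrac k8\bigl(v^{-2}(3\zeta_1+i\zeta_3)
-\tfrac r2v^{-1}\zeta_3\bigr)+O(k^2).
\]
Let $\ell=\int_0^{2\pi}v^{-2}d\vartheta$. Then
$\int_0^{2\pi}v^{-1}d\vartheta=\frac34\ell$ and
$\int_0^{2\pi}v^{-2}e^{i\vartheta}d\vartheta=-\frac12\ell$. By variation of
constants, the monodromy over one period is $\exp(kZ(k,r))$, where $Z$ is
smooth and
\[
Z(0,r)=\tfrac\ell8\bigl(-\tfrac32\zeta_1+(i-\tfrac38r)\zeta_3\bigr).
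\]
At $k=0$ we thus have
$Z\cdot Z=(\frac\ell8)^2(\frac54+\frac9{64}r^2-\frac34ir)$. The implicit
function theorem gives $r=r(k)$, with $r(0)=0$, for which $Z\cdot Z$ is real
and positive. The monodromy is then a rotation by the angle
$k\sqrt{Z\cdot Z}$. Choose a small $k>0$ for which this angle is $2\pi/\nu$,
with $\nu$ an even integer. The frame closes after $\nu$ periods, so $u_\pm$
descend to an annulus.

The lift of the monodromy to $SL(2,\mathbb C)$ is $-\exp(kZ)$, and its
$\nu$-th power is $-1$. So the frame loop is not contractible, just as for
the boundary of a flat disc. The Smale--Hirsch theorem \cite{H} now gives
$(b)$.

{\bf Step 3: the choice of $\lambda$.} For $\lambda=0$ we have
$\alpha(0)=3$, $\beta(0)=0$ and $\beta''(0)=-6k^2$. So $\alpha,\beta$ are
linearly independent on a short interval $[0,x_1]$. For $\lambda$ with
compact support in $(0,x_1)$, the map
$\lambda\mapsto(\gamma(x_1),\delta(x_1))$ has at $0$ the surjective
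differential $\lambda\mapsto(\int\lambda\alpha,\int\lambda\beta)$. Restrict
it to a three-dimensional space of functions on which the differential is
still surjective. The implicit function theorem gives a small
$\lambda\not\equiv0$ with $\gamma(x_1)=\delta(x_1)=0$. Then $h_1=h_2=0$ near
the boundary, whereas $h_1+h_2=2\gamma v+\lambda\not\equiv0$. This proves
$(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main4}, part $2)$]
By Lemma~\ref{ann} we may assume that $u_-=u_+$ near $x=0$, and that
$u_-=\Psi\circ u_+$ near $x=x_1$ for an isometry $\Psi$ of $H^3$. Extend
$u_+$ over the disc, and extend $u_-$ by $\Psi\circ u_+$. By \cite{H} there
is an immersion of the plane into $H^3$ which equals $u_+$ on each of $m$
disjoint discs, and equals a totally geodesic plane outside a compact set. On
each disc we may replace $u_+$ by $u_-$.

The rotational hypersurfaces over these $2^m$ surfaces are round near the
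axis. So they close up to immersions $f_\varepsilon:S^n\to S^{n+1}$,
$\varepsilon\in\{\pm\}^m$. Let $K\subset S^n$ be the part lying over the $m$
annuli. On $K$ the $f_\varepsilon$ are umbilic-free, and they have the same
M\"obius metric by Example~\ref{ex1}. On each component of $S^n\setminus K$
they differ by M\"obius transformations. Hence a perturbation of one of them
outside $K$ carries over to all the others, and the M\"obius metrics remain
equal.

Choose this perturbation generic. Umbilic $2$-jets have codimension
$\frac12n(n+1)-1>n$, so all umbilics disappear. Fix a ball $O$ in the
complement of $K$. Take $s$ so large that the dimension of the space of
$s$-jets of hypersurfaces exceeds that of the M\"obius group by more than
$2n$. By multijet transversality we may also assume that, for $p\in O$, the
$s$-jet at $p$ is not congruent to the $s$-jet of any $f_\varepsilon$ at a
point $q\ne p$.

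Suppose that $f_{\varepsilon'}\circ\psi$ is congruent to $f_\varepsilon$ for
a diffeomorphism $\psi$. Then $\psi$ is an isometry of the common M\"obius
metric, and it fixes $O$ pointwise. So $\psi=id$. But if
$\varepsilon\ne\varepsilon'$, the deformation set of
$f_\varepsilon,f_{\varepsilon'}$ is not empty, by Lemma~\ref{ann}$(a)$. Hence
$\varepsilon=\varepsilon'$. Stereographic projection from a point outside all
the images completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} N. Aronszajn, \emph{A unique continuation theorem for solutions
of elliptic partial differential equations or inequalities of second order},
J. Math. Pures Appl. 36 (1957), 235--249.
\bibitem{BHS} A. I. Bobenko, T. Hoffmann, A. O. Sageman-Furnas, \emph{Compact
Bonnet pairs: isometric tori with the same curvatures}, arXiv:2110.06335.
\bibitem{C} E. Cartan, \emph{La d\'eformation des hypersurfaces dans l'espace
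conforme r\'eel \`a $n\ge5$ dimensions}, Bull. Soc. Math. France 45 (1917),
57--121.
\bibitem{DFT} M. Dajczer, L. Florit, R. Tojeiro, \emph{On a class of
submanifolds carrying an extrinsic totally umbilical foliation}, Israel J.
Math. 125 (2001), 203--220.
\bibitem{H} M. W. Hirsch, \emph{Immersions of manifolds}, Trans. Amer. Math.
Soc. 93 (1959), 242--276.
\bibitem{JT} M. I. Jimenez, R. Tojeiro, \emph{On the Moebius deformable
hypersurfaces}, Rev. Mat. Iberoam. 40 (2024), 463--480.
\bibitem{JT2} M. I. Jimenez, R. Tojeiro, \emph{Infinitesimally Moebius
bendable hypersurfaces}, arXiv:2307.16341.
\bibitem{LT} H. B. Lawson, R. Tribuzy, \emph{On the mean curvature function
for compact surfaces}, J. Differential Geom. 16 (1981), 179--183.
\bibitem{LMW} T. Z. Li, X. Ma, C. P. Wang, \emph{Deformation of hypersurfaces
preserving the M\"obius metric and a reduction theorem}, Adv. Math. 256
(2014), 156--205.
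\bibitem{R} I. M. Roussos, \emph{The helicoidal surfaces as Bonnet surfaces},
T\^ohoku Math. J. 40 (1988), 485--490.
\bibitem{W} C. P. Wang, \emph{Moebius geometry of submanifolds in $S^n$},
Manuscripta Math. 96 (1998), 517--534.
\bibitem{We} H. C. Wente, \emph{Constant mean curvature immersions of Enneper
type}, Mem. Amer. Math. Soc. 100 (1992), no. 478.
\end{thebibliography}

\end{document}
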